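\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sp{{\mathbb S}^{d-1}}
\def\e{\varepsilon}
\def\vol{\mathrm{vol}_d}

\begin{document}

\title[Convex bodies with the same floating body]
{Non-uniqueness of convex bodies with a prescribed floating body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension $d\ge 2$, and for an open dense set of densities, there are two origin-symmetric convex bodies of equal volume that have the same floating body and are not affinely equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body, and let $0<\delta<\frac12$. The {\it cutting function} $h_{K,\delta}$ is defined by
$$
\vol\{y\in K:\ y\cdot u\ge h_{K,\delta}(u)\}=\delta\,\vol(K),\qquad u\in\Sp,
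$$
and the {\it floating body} of $K$ with density $\delta$ is
$$
K_\delta=\{y\in\R^d:\ y\cdot u\le h_{K,\delta}(u)\quad\forall u\in\Sp\}.
$$
The notion goes back to Dupin; in this form it was introduced in \cite{BL} and \cite{SW}. If $K$ is origin-symmetric, then $h_{K,\delta}$ is the support function of $K_\delta$, \cite{MR}. In statistics, $K_\delta$ is known as a half-space depth region of the uniform distribution on $K$, \cite{NSW}.

The whole family of floating bodies determines $K$, because $K_\delta\to K$ as $\delta\to0$. Our subject is the question whether {\it one} floating body determines $K$.

In 2015 V. Yaskin and N. Zhang stated a more general question, \cite[Problem 1.4]{YZ}. Suppose that a convex body $D$ lies in the interior of $K\cap L$, and that every supporting hyperplane of $D$ cuts off equal volumes from $K$ and $L$. Must $K$ and $L$ coincide? They proved that in the plane two suitably placed bodies $D$ are enough, and that a planar body with constant cap areas with respect to a disc is a disc.

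\'A. Kurusa and T. \'Odor \cite{KO} characterized balls by the volumes of caps together with those of sections. Recently, S. Dann, O. Herscovici and S. Myroshnychenko \cite{DHM} showed that the cutting hyperplanes for one density $\delta\ne\frac12$ distinguish convex polytopes. For the related problem of Barker and Larman, in which caps are replaced by sections, see \cite{HR} and the approximate counterexample in \cite{Ha}.

We show that uniqueness fails in every dimension, even for smooth symmetric bodies. We write $C^l_+$ for the class of convex bodies with $C^l$ boundary of positive curvature, where $l\ge2$ is an arbitrary fixed integer.

\begin{theorem}\label{plane}
For every $\delta$ in an open dense subset of $(0,\frac12)$, there are origin-symmetric bodies $K,L\subset\R^2$ of class $C^l_+$ and of area $1$ that are not affinely equivalent and satisfy $K_\delta=L_\delta$.
\end{theorem}

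\begin{theorem}\label{space}
Let $d\ge3$. For every $\delta$ in an open dense subset of $(0,\frac12)$, there are origin-symmetric bodies of revolution $K,L\subset\R^d$ of class $C^l_+$ and of volume $1$ that are not affinely equivalent and satisfy $K_\delta=L_\delta$.
\end{theorem}

In both theorems $h_{K,\delta}\equiv h_{L,\delta}$. Taking $D=K_\delta$, we get a negative answer to the question of Yaskin and Zhang for all $d\ge2$.

\begin{remark}
We do not know whether such pairs exist for every $\delta\in(0,\frac12)$, or whether they can be infinitely smooth.
\end{remark}

The starting idea is due to F. Nazarov, D. Ryabogin and A. Zvavitch \cite{NRZ}. They perturb the ball in two opposite ways and use the fact that the discrepancy between the data of the two bodies is {\it odd} in the perturbation. In their problem only finitely many conditions remain, and the Borsuk--Ulam Theorem applies. In ours infinitely many remain. For perturbations of size $\e$, we invert the linearized problem with a loss of $\e^{-r}$, where $r=2$ in the plane and $r=1$ otherwise. This allows us to remove a discrepancy of size $o(\e^{2r})$. A direct computation gives only $O(\e^{2r})$, and oddness supplies the missing order.

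Three other known ideas are used. Integration over spherical caps has a kernel for a dense set of radii, as observed by P. Ungar \cite{U}. Lemma \ref{expand} is in the spirit of Bony's paralinearization \cite{Bo}. The linear estimate is proved by the positive commutator method of microlocal analysis, see \cite{Ho}.

Section 2 reduces both theorems to a linear estimate. Theorem \ref{plane} is proved in Section 3, and Theorem \ref{space} in Section 4.

\section{Reduction to a linear estimate}

Fix $\alpha\in(0,\frac\pi2)$ and put $\tau=\cos\alpha$. Let $f$ and $g$ be functions on $\Sp$ close to $0$ and $\tau^d$ respectively. Denote by $K[f]$ the body with radial function $(1+f)^{1/d}$. Its volume is $\frac1d\int(1+f)$, and it is of class $C^l_+$ if $f$ is small in $C^l$. Put
$$
\Phi[f,g](x,u)=1+f(x)-\frac{g(u)}{(x\cdot u)^d},\qquad
V(f,g)(u)=\int \max(\Phi[f,g],0)\,dx.
$$
Here and below, functions of $(x,u)\in\Sp\times\Sp$ are considered only for $x\cdot u>\tau/2$. In polar coordinates one sees that $V(f,g)(u)/d$ is the volume of $\{y\in K[f]:\,y\cdot u\ge g(u)^{1/d}\}$. So we have to solve
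\begin{equation}\label{system}
V(f_+,g)\equiv V(f_-,g)\equiv t
\end{equation}
with a constant $t$ and with $\int f_+=\int f_-$. Both bodies $K[f_\pm]$ then have the cutting function $g^{1/d}$ for $\delta=t/\int(1+f_+)$, and a common dilation makes their volumes equal to $1$. For $f=0$ and $g=\tau^d$ we get the ball, and we call the corresponding density $\delta(\alpha)$. The map $\alpha\mapsto\delta(\alpha)$ is a homeomorphism onto $(0,\frac12)$.

Let $G\subset O(d)$ be a closed subgroup containing $-I$. Our input is a smooth family $(f_\e,g_\e,t_\e)$, defined for $\e$ near $0$, such that $f_\e$ and $g_\e$ are smooth and $G$-invariant, and
\begin{equation}\label{family}
\begin{gathered}
f_0=0,\qquad g_0=\tau^d,\qquad V(f_\e,g_\e)\equiv t_\e=t_{-\e},\\
g_\e-g_{-\e}=O(\e^{2r})
\end{gathered}
\end{equation}
for some integer $r\ge1$. For smooth families, $O(\cdot)$ refers to all $C^j$ norms. Since $g_\e-g_{-\e}$ is odd in $\e$, we have in fact
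\begin{equation}\label{odd}
g_\e-g_{-\e}=O(\e^{2r+1}).
\end{equation}

Let $\chi$ be the indicator function of $(0,\infty)$. Put $\Phi_\e=\Phi[f_\e,g_\e]$ and
$$
c_\e(u)=\int\chi(\Phi_\e)(x\cdot u)^{-d}dx,\qquad
I_{\Phi,p}w(u)=\int\chi(\Phi(x,u))\,p(x,u)\,w(x)\,dx .
$$
Let $\omega$ be a smooth function of $x\cdot u$ that is supported near $\tau$ and equals $1$ in a smaller neighborhood of $\tau$. If $\Phi$ is close to $\Phi_0$, and $Z$ is a derivative in $u$ or in a parameter, the divergence theorem gives
\begin{equation}\label{diff}
Z\int\chi(\Phi)\,p\,dx=\int\chi(\Phi)\Big(Zp-\mathrm{div}_x\frac{\omega\,p\,(Z\Phi)\,\nabla_x\Phi}{|\nabla_x\Phi|^2}\Big)dx .
\end{equation}

We write $\Lambda=(1-\Delta)^{1/2}$, and $\|w\|_s=\|\Lambda^sw\|_{L^2}$ for the norm in the Sobolev space $H^s(\Sp)$. By $\Psi^0$ we denote the classical pseudodifferential operators of order $0$.

For smooth $\Phi$ close to $\Phi_0$, the operator $I_{\Phi,p}$ is a Fourier integral operator of order $-d/2$ with canonical relation
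$$
\{(u,\lambda\nabla_u\Phi;\ x,-\lambda\nabla_x\Phi):\ \Phi(x,u)=0,\ \lambda\ne0\}.
$$
This relation is a disjoint union of two canonical graphs $C^1,C^2$, which we view as maps from covectors at $u$ to covectors at $x$. We split $I_{\Phi,p}=I^1_{\Phi,p}+I^2_{\Phi,p}$ accordingly, as follows.

If $d\ge3$, the graphs correspond to $\lambda>0$ and $\lambda<0$. We cut $p$ off near $x\cdot u=\tau/2$ and write $\chi(s)$ as the sum of the two functions $\frac12\chi(s)\pm\frac i{2\pi}\log|s|$. For $\Phi=\Phi_0$ we have $C^1=\Gamma^\alpha$ and $C^2=\Gamma^{-\alpha}$, where $\Gamma$ is the unit speed geodesic flow. The property of being a graph survives $C^2$-small changes of $\Phi$.

If $d=2$, the set $\{\Phi(\cdot,u)>0\}$ is an arc. We let $C^1$ and $C^2$ correspond to its initial and terminal points, and we split $p$ by a fixed partition of unity separating them.

We use the following standard facts, \cite[Sections 25.2, 25.3]{Ho}. An operator of order $0$ associated with a canonical graph is bounded on $L^2$. If $F_1,F_2$ are associated with the same graph $C$ and $A$ is pseudodifferential, then $F_1AF_2^*$ is pseudodifferential with principal symbol $\sigma(F_1)\,(\sigma(A)\circ C)\,\overline{\sigma(F_2)}$. Each bound in these statements involves finitely many derivatives of the phases and symbols. For the $L^2$ bounds, their number depends only on the dimension and the orders. In particular, there is $N=N(d)$ such that
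\begin{equation}\label{L2}
\|I_{\Phi,p}w\|_{d/2}\le C\|p\|_{C^N}\|w\|_0
\end{equation}
for all smooth $\Phi$ in a $C^N$-neighborhood of $\Phi_0$. We take $N(d)$ large enough for Lemma \ref{stable} as well.

Let $k>2N+d+10$ be an even integer with $H^k\subset C^l$. Constants may depend on $k$ and on the family (\ref{family}), but not on $\e$. Let $\Pi_\e$ be the orthogonal projection onto functions with mean zero, with one exception: if $d=2$ and $\e<0$, then $\Pi_\e$ is the identity.

The first lemma linearizes $V$ without loss of derivatives. The price is that the linear operator keeps the perturbed phase.

\begin{lemma}\label{expand}
There is a $G$-invariant operator $P_\e=\sum_{|\beta|\le k}p_\beta(\e,x,u)\partial_x^\beta$ with smooth real coefficients such that the operators
$$
B_{\e,\Phi}v=\Lambda^{d/2}\int\chi(\Phi)\,P_\e\Lambda^{-k}\Pi_\e v\,dx
$$
have the following properties. First,
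\begin{equation}\label{Be}
B_\e:=B_{\e,\Phi_\e}=\Lambda^{k+d/2}c_\e^{-1}I_{\Phi_\e,1}\Lambda^{-k}\Pi_\e .
\end{equation}
Second, let $w=\Pi_\e w$ and $\eta$ be smooth, let $R=\|w\|_k+\|\eta\|_{k+d/2}$ be small, and let $\Phi=\Phi[f_\e+w,g_\e+\eta]$. Then
$$
\Big\|\Lambda^{k+d/2}\frac{V(f_\e+w,g_\e+\eta)-t_\e}{c_\e}-B_{\e,\Phi}\Lambda^kw+\Lambda^{k+d/2}\eta\Big\|_0\le CR^2 .
$$
\end{lemma}

\begin{proof}
We let $\partial^\beta$ stand for a product of $|\beta|$ infinitesimal rotations acting on $x$ or $u$. For the moment we drop the condition $w=\Pi_\e w$. Put $V=V(f_\e+w,g_\e+\eta)$ and $\zeta=\Phi-\Phi_\e=w(x)-\eta(u)(x\cdot u)^{-d}$.

We have $ZV=\int\chi(\Phi)Z\Phi\,dx$, and $\Lambda^k$ is a differential operator. Applying (\ref{diff}) at most $k-1$ times, we get
$$
\Lambda^k(V/c_\e)=\int\chi(\Phi)F[\Phi]\,dx,
$$
where $F[\Phi]$ is a finite sum of terms
$$
a(\e,x,u,\Phi,\nabla_{x,u}\Phi)\prod_i\partial^{\beta_i}\Phi,\qquad |\beta_i|\ge2,\qquad \sum_i(|\beta_i|-1)\le k-1,
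$$
with smooth $a$. Call a function {\it negligible} if its $H^{d/2}$ norm is $O(R^2)$.

Write $F[\Phi]=F[\Phi_\e]+F_1\zeta+F_2$, where $F_1\zeta$ is the part linear in $\zeta$. Each term of $F_2$ is a smooth function of $(\e,x,u,\zeta,\nabla\zeta)$ times at least two factors $\partial^\beta\zeta$ with $|\beta|\le k$. All factors but the highest have order at most $(k+1)/2$, so they are $O(R)$ in $C^N$ by the Sobolev embedding. Hence $\int\chi(\Phi)F_2\,dx$ is a sum of expressions
$$
I_{\Phi,p}\partial^\beta w\qquad\text{and}\qquad(\partial^\beta\eta)\,I_{\Phi,p}1,\qquad |\beta|\le k,\quad\|p\|_{C^N}=O(R).
$$
They are negligible by (\ref{L2}), since $H^{d/2}(\Sp)$ is an algebra.

Next, let $m(s)=\int\chi(\Phi_\e+s\zeta)F[\Phi_\e]\,dx$, so that $m(0)=\Lambda^k(t_\e/c_\e)$. By (\ref{diff}) and (\ref{L2}), $m''(s)$ is negligible for $0\le s\le1$. Thus, up to a negligible term, $m(1)-m(0)$ equals
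$$
m'(1)=-\int\chi(\Phi)\,\mathrm{div}_x\frac{\omega\,F[\Phi_\e]\,\zeta\,\nabla_x\Phi}{|\nabla_x\Phi|^2}\,dx .
$$
Replacing $\Phi$ by $\Phi_\e$ inside the divergence makes another negligible error. We have shown that
\begin{equation}\label{para}
\Lambda^k\frac{V-t_\e}{c_\e}=\int\chi(\Phi)\,\mathcal P\zeta\,dx+\text{negligible},
\end{equation}
where $\mathcal P$ is a linear differential operator of order at most $k$ whose coefficients are smooth and independent of $w,\eta$. Averaging over $G$, we may assume that $\mathcal P$ is $G$-invariant.

Apply (\ref{para}) to $s\zeta$, divide by $s$, and let $s\to0$. This gives
\begin{equation}\label{ident}
\int\chi(\Phi_\e)\,\mathcal P\zeta\,dx=\Lambda^k\big(c_\e^{-1}I_{\Phi_\e,1}w-\eta\big).
\end{equation}
Let $P_\e$ be the restriction of $\mathcal P$ to functions of $x$. Then (\ref{Be}) follows from (\ref{ident}) with $\eta=0$. The contribution of $\eta$ to the integral in (\ref{para}) is a sum of terms $(\partial^\beta\eta)I_{\Phi,p}1$ with fixed smooth $p$. In these terms $\Phi$ can be replaced by $\Phi_\e$ with a negligible error. By (\ref{ident}), their sum then becomes $-\Lambda^k\eta$.
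\end{proof}

We have $B_{\e,\Phi}=\Lambda^{d/2}\sum_\beta I_{\Phi,p_\beta}R_\beta$ with $R_\beta=\partial^\beta\Lambda^{-k}\Pi_\e\in\Psi^0$. The splitting of $I_{\Phi,p}$ therefore gives $B_{\e,\Phi}=B^1_{\e,\Phi}+B^2_{\e,\Phi}$, and both terms have order $0$. For self-adjoint $A\in\Psi^0$, put
$$
Q_{\e,\Phi}(A)=B^1_{\e,\Phi}A(B^{1}_{\e,\Phi})^*-B^2_{\e,\Phi}A(B^{2}_{\e,\Phi})^*\in\Psi^0,\qquad Q_\e=Q_{\e,\Phi_\e}.
$$
The advantage of these operators is that they depend on $\Phi$ continuously in norm.

\begin{lemma}\label{stable}
Let $A$ range over a bounded set of self-adjoint operators in $\Psi^0$. If $\Phi$ is smooth and $C^N$-close to $\Phi_\e$, and $\|\gamma\|_0=1$, then
$$
\|B_\e^*\gamma\|_{-1}+|\langle Q_\e(A)\gamma,\gamma\rangle|\le C\big(\|B_{\e,\Phi}^*\gamma\|_0+\|\Phi-\Phi_\e\|_{C^N}\big).
$$
Moreover, for $d\ge3$ and fixed $A$, the family $\partial_\e Q_\e(A)$ is bounded in $\Psi^0$.
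\end{lemma}

\begin{proof}
Consider the phases $\Phi_\e+s\zeta$, where $\zeta=\Phi-\Phi_\e$ and $0\le s\le1$. The $s$-derivative $\dot B^j$ of $B^j$ has order $1$ and is associated with the same graph as $B^j$. It is linear in $\zeta$, and its principal symbol is $i\lambda\zeta\,\sigma(B^j)$. Hence the norm of $B_{\e,\Phi}-B_\e:H^1\to L^2$ is at most $C\|\zeta\|_{C^N}$. This gives the bound for $\|B_\e^*\gamma\|_{-1}$.

Since $\zeta$ is real, the principal symbols of $\dot B^jA(B^j)^*$ and $B^jA(\dot B^j)^*$ cancel. Their sum thus has order $0$, and
$$
\|Q_{\e,\Phi}(A)-Q_\e(A)\|_{L^2\to L^2}\le C\|\zeta\|_{C^N}.
$$
Here $k$ enters only through $p_\beta$ and $R_\beta$, so $N$ does not depend on $k$. It remains to note that
$$
\langle Q_{\e,\Phi}(A)\gamma,\gamma\rangle=\mathrm{Re}\,\big\langle AB_{\e,\Phi}^*\gamma,\ (B^1_{\e,\Phi}-B^2_{\e,\Phi})^*\gamma\big\rangle .
$$
The last assertion follows from the same cancellation, because differentiating the amplitudes in $\e$ does not raise the order.
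\end{proof}

By a {\it null sequence} we mean a sequence of real $G$-invariant functions $\gamma_\e$ with $\|\gamma_\e\|_0=1$, indexed by a sequence $\e\downarrow0$, such that for both signs
\begin{equation}\label{N1}
\|B_{\pm\e}^*\gamma_\e\|_{-1}=o(\e^r)
\end{equation}
and
\begin{equation}\label{N2}
\langle Q_{\pm\e}(A_\e)\gamma_\e,\gamma_\e\rangle=o(\e^r)
\end{equation}
for every bounded family of self-adjoint $A_\e\in\Psi^0$.

\begin{proposition}\label{fixed}
Assume that (\ref{family}) holds and that there are no null sequences. Then for all small $\e>0$ and all $t$ with $|t-t_\e|\le\e^{2r+1}$, the system (\ref{system}) has a $G$-invariant solution $f_\pm=f_{\pm\e}+w_\pm$, $g=g_\e+\eta$ with
\begin{equation}\label{ball}
\Pi_{\pm\e}w_\pm=w_\pm,\qquad\|w_+\|_k+\|w_-\|_k+\|\eta\|_{k+d/2}\le\e^{r+1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be the set of real $G$-invariant triples $z=(w_+,w_-,\eta)$ satisfying (\ref{ball}). It is convex, and it is compact and metrizable in the weak topology. For $z\in X$, put $B_\pm=B_{\pm\e,\Phi[f_\pm,g]}$, and define the distributions $E_\pm(z)$ by
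\begin{equation}\label{error}
\Lambda^{k+d/2}\frac{V(f_\pm,g)-t}{c_{\pm\e}}=B_\pm\Lambda^kw_\pm-\Lambda^{k+d/2}\eta+E_\pm(z).
\end{equation}
Let $\mathcal T(z)$ be the convex set of all $(w_+',w_-',\eta')\in X$ such that
\begin{equation}\label{linear}
B_\pm\Lambda^kw'_\pm-\Lambda^{k+d/2}\eta'+E_\pm(z)=0 .
\end{equation}

The graph of $\mathcal T$ is closed. Indeed, weak convergence in $X$ implies uniform convergence of the phases. Hence $V(f_\pm,g)$ converges uniformly, and the kernels $\chi(\Phi)p_\beta$ converge in $L^2$. So we can pass to the limit in (\ref{error}) and (\ref{linear}) in the sense of distributions.

We show that $\mathcal T(z)\ne\emptyset$. By the closedness of the graph and the compactness of $X$, it suffices to consider smooth $z$. Lemma \ref{expand} and (\ref{odd}) give $\|E_\pm(z)\|_0\le C\e^{2r+1}$. Also, for small $\e$,
$$
\|\gamma\|_0\le C\e^{-r}\big(\|B_+^*\gamma\|_0+\|B_-^*\gamma\|_0\big)
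$$
for all smooth $z\in X$ and all real $G$-invariant $\gamma$, since otherwise Lemma \ref{stable} would produce a null sequence.

The operators $B_\pm$ are real and commute with $G$. By duality, the equation $B_+v_+-B_-v_-=E_--E_+$ has a $G$-invariant solution with $\|v_\pm\|_0\le C\e^{r+1}$. Put
$$
w_\pm'=\Lambda^{-k}\Pi_{\pm\e}v_\pm,\qquad\eta'=\Lambda^{-k-d/2}(B_+v_++E_+).
$$
This triple satisfies (\ref{linear}). Its norm is $O(\e^{r+1})$, so it lies in $X$.

By the Kakutani--Fan theorem \cite{F}, a map of a compact convex set into its non-empty convex subsets with closed graph has a fixed point. If $z\in\mathcal T(z)$, the right hand side of (\ref{error}) vanishes.
\end{proof}

Null sequences will be excluded in two steps. Passing to a subsequence, we assume that $\gamma_\e$ converges weakly, and we deduce from (\ref{N1}) that the limit is $0$. Then $\|\gamma_\e\|_{-1/2}\to0$. Next, we use (\ref{N2}) to find a bounded family of self-adjoint $M_\e\in\Psi^0$, with principal symbols at least $c>0$, such that $\langle M_\e\gamma_\e,\gamma_\e\rangle\to0$. This contradicts G{\aa}rding's inequality
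\begin{equation}\label{garding}
\langle M_\e\gamma,\gamma\rangle\ge\tfrac c2\|\gamma\|_0^2-C\|\gamma\|_{-1/2}^2 .
\end{equation}

The last lemma of this section will tell the two bodies apart.

\begin{lemma}\label{affine}
Let $Y\in C(\Sp)$ be orthogonal to the polynomials of degree at most $2$, and let $\max Y\ne\max(-Y)$. Suppose that $f_\pm$ are even, $\int f_+=\int f_-$, and $f_\pm=\pm\e Y+o(\e)$ uniformly. Then $K[f_+]$ and $K[f_-]$ are not affinely equivalent for small $\e>0$.
\end{lemma}

\begin{proof}
An affine map $T$ of $K[f_+]$ onto $K[f_-]$ is linear and has $|\det T|=1$. The second moments of both bodies differ from those of the ball by $o(\e)$, so $TT^*=I+o(\e)$. The circumradii then differ by $o(\e)$. But they are equal to $1+\frac\e d\max(\pm Y)+o(\e)$.
\end{proof}

\section{The case $d=2$}

We identify points of the circle with angles. Let $n\ge4$ be even, and let $\alpha\in(0,\frac\pi2)$ be a multiple of $\pi/n$. Let $G$ be generated by $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/n$; it contains the rotation by $2\alpha$. Put $r=2$,
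$$
Y(\theta)=\cos n\theta+\tfrac18\cos2n\theta,\qquad\kappa=\tan\alpha+\frac1{\sin2\alpha}.
$$
The zeros of $Y$ are simple and form one $G$-orbit. Its critical values are $\frac98$ and $-\frac78$, and $YY''<0$ at every critical point.

Theorem \ref{plane} will follow from the next two propositions.

\begin{proposition}\label{approx}
There is a family (\ref{family}) with $r=2$ such that
$$
f_\e=\e\tan\alpha\;Y(\cdot-\alpha)+O(\e^2),\qquad c_\e=c_0\Big(1+\frac{\e Y}{\sin2\alpha}\Big)+O(\e^2).
$$
Moreover, let $x_-(\theta)<x_+(\theta)$ be the ends of the arc $\{\Phi_\e(\cdot,\theta)>0\}$. Then $S_\e=x_-^{-1}\circ x_+-2\alpha$ agrees up to $O(\e^4)$ with the time-one map of the vector field
$$
v_\e=\e Y-\tfrac\kappa3\e^2Y^2+\kappa'\e^3,
$$
where $\kappa'$ is a constant.
\end{proposition}

\begin{proof}
Let $T$ be the time-one map of $v=v_\e$ followed by the rotation by $2\alpha$. Put $h=\tau+\e^2Y^2/(8\tau)$, and let $L_\theta$ be the line $y_1\cos\theta+y_2\sin\theta=h(\theta)$. The points $L_\theta\cap L_{T\theta}$ trace a closed curve close to the unit circle. It is $G$-invariant, because the reflection conjugates $T$ to $T^{-1}$. Let $K[f_\e]$ be the body it bounds. The point $L_\theta\cap L_{T\theta}$ has polar angle $\theta+\alpha+O(\e)$ and norm $\tau/\cos(\alpha+v/2)+O(\e^2)$, which gives the formula for $f_\e$.

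The point where $L_\theta$ touches the envelope of these lines divides the chord $K[f_\e]\cap L_\theta$ into parts of lengths
$$
\ell_\pm=h\tan\frac{\vartheta_\pm}2+\frac{h\circ T^{\pm1}-h}{\sin\vartheta_\pm}\mp h',
$$
where
$$
\vartheta_\pm=|T^{\pm1}\theta-\theta|=2\alpha+v\pm\tfrac12vv'+\tfrac16v(vv')'+O(\e^4).
$$
Therefore,
\begin{align*}
\ell_+-\ell_-&=\frac{(1+v\tan\alpha)\,vv'}{2\tau}-2h'\Big(1-\frac v{\sin2\alpha}\Big)+O(\e^4)\\
&=\frac1{2\tau}\Big(1-\frac v{\sin2\alpha}\Big)\Big(\frac{v^2}2+\frac{\kappa v^3}3-4\tau h\Big)'+O(\e^4)=O(\e^4),
\end{align*}
since $v^2/2+\kappa v^3/3=\e^2Y^2/2+O(\e^4)$. The $\theta$-derivative of the area cut off by $L_\theta$ is $\frac12(\ell_+^2-\ell_-^2)$. Hence $V(f_\e,h^2)$ differs from its mean value $\bar t_\e$ by $O(\e^4)$.

The coefficient of $\e$ in $\bar t_\e$ vanishes because $\int Y=0$. The coefficient of $\e^3$ is an affine function of $\kappa'$ with slope $2\alpha\tan\alpha$, and we choose $\kappa'$ to make it vanish too. Put $t_\e=(\bar t_\e+\bar t_{-\e})/2$, and define $g_\e$ from $V(f_\e,g_\e)\equiv t_\e$ by the implicit function theorem. Then $g_\e=h^2+O(\e^4)$. As $h$ is even in $\e$, we obtain (\ref{family}). Finally, $x_-^{-1}\circ x_+=T+O(\e^4)$ and
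$$
c_\e=\frac{\ell_++\ell_-}h+O(\e^4)=2\tan\Big(\alpha+\frac{\e Y}2\Big)+O(\e^2).
$$
\end{proof}

\begin{proposition}\label{null2}
If $k$ is large, this family has no null sequences.
\end{proposition}

\begin{proof}
Let $\gamma_\e$ be a null sequence with weak limit $\gamma$. Put $\nu_\e=\Lambda^{k+1}\gamma_\e$ and $\nu=\Lambda^{k+1}\gamma$. For a diffeomorphism $\phi$ of the circle, write $\phi^\#w=\phi'\cdot(w\circ\phi)$. By (\ref{Be}),
\begin{equation}\label{adj}
B_\e^*w=\Pi_\e\Lambda^{-k}\Big(x\mapsto\int_{x_+^{-1}(x)}^{x_-^{-1}(x)}\frac{\Lambda^{k+1}w}{c_\e}\,d\theta\Big).
\end{equation}
Consider the operators of order $0$
$$
D_\e=\Lambda^{-k-1}c_\e\,x_+^\#\,\partial\Lambda^k,\qquad
U_\e=\Lambda^{-k-1}c_\e\,S_\e^\#\,c_\e^{-1}\Lambda^{k+1},
$$
and let $\widetilde U_\e$ be defined like $U_\e$, with $S_\e+2\alpha$ in place of $S_\e$. Then (\ref{adj}) gives $D_\e B_\e^*=\widetilde U_\e-1$. On $G$-invariant functions, $\widetilde U_\e=U_\e$.

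We first show that $\gamma=0$. By (\ref{N1}), we have $(S_{\pm\e}^\#-1)(\nu_\e/c_{\pm\e})=o(\e^2)$ in $H^{-k-2}$. Also $S_\e^\#-1=\mathcal L_\e+\frac12\mathcal L_\e^2+O(\e^3)$, with a loss of three derivatives, where $\mathcal L_\e w=(v_\e w)'$. Applying $1-\frac12\mathcal L_{\pm\e}$, we get $(v_{\pm\e}\nu_\e/c_{\pm\e})'=o(\e^2)$ in the sense of distributions. In other words,
$$
\pm\e\,(Y\nu_\e)'-\Big(\frac\kappa3+\frac1{\sin2\alpha}\Big)\e^2\,(Y^2\nu_\e)'=o(\e^2).
$$
Subtracting and adding these relations, we see that both $Y\nu$ and $Y^2\nu$ are constant. Hence $Y\nu=0$. Being $G$-invariant, $\nu$ is a sum of equal point masses at the zeros of $Y$. But $\Pi_{-\e}$ is the identity, so (\ref{N1}) and (\ref{adj}) show that the convolution of $\nu$ with the indicator of $[-\alpha,\alpha]$ vanishes. Thus $\nu$ has total mass $0$, and $\gamma=0$.

Next we claim that, for every bounded family of self-adjoint $A\in\Psi^0$,
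\begin{equation}\label{inv}
\langle(U_{\pm\e}^*AU_{\pm\e}-A)\gamma_\e,\gamma_\e\rangle=o(\e^2).
\end{equation}
We omit the index $\pm\e$. The operator $\mathcal S=D(B^1)^*-\widetilde U=-D(B^2)^*-1$ is associated with each of two disjoint graphs, so it is smoothing, uniformly in $\e$. The left hand side of (\ref{inv}) equals
$$
\mathrm{Re}\,\langle A(\widetilde U-1)\gamma_\e,(\widetilde U+1)\gamma_\e\rangle
=\langle Q(D^*AD)\gamma_\e,\gamma_\e\rangle-2\,\mathrm{Re}\,\langle ADB^*\gamma_\e,\mathcal S\gamma_\e\rangle .
$$
Since $D^*AD$ is bounded in $\Psi^0$, the claim follows from (\ref{N2}) and (\ref{N1}).

Put $W_\e=U_\e U_{-\e}$. Using (\ref{inv}) for $A$ and for $U_\e^*AU_\e$, we see that (\ref{inv}) holds with $W_\e$ in place of $U_{\pm\e}$. Both $U_\e$ and $W_\e$ have the form $\Lambda^{-k-1}\mathcal U\Lambda^{k+1}$, where
$$
\mathcal Uw=(1+s\mu)\,w\circ\phi,\qquad\phi(\theta)=\theta+s\,a(\theta),
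$$
and $\mu,a$ are smooth in $(\e,\theta)$ and independent of $k$. For $U_\e$ we have $s=\e$ and $a=Y+O(\e)$. For $W_\e$ the first order terms cancel, and we have $s=-\frac23\kappa\e^2$ and $a=Y^2+O(\e)$.

Let $U$ be an operator of this form, and let $b$ be a smooth real function. By the change of variables formula for pseudodifferential operators, $U^*bU\in\Psi^0$ depends smoothly on $s$. Its principal symbol is
$$
\big(b\,(1+s\mu)^2(\phi')^{-2k-3}\big)\circ\phi^{-1}.
$$
Hence $(U^*bU-b)/s$ is bounded in $\Psi^0$, with principal symbol
$$
-(ab)'-(2k+2)\,a'b+2\mu b+O(s).
$$

Now take $b_1=(4Y^2-1)Y'$, $b_2=-2YY'$, and
$$
M_\e=\frac{U_\e^*b_1U_\e-b_1}{\e}+\frac{W_\e^*b_2W_\e-b_2}{-\frac23\kappa\e^2}.
$$
Then $\langle M_\e\gamma_\e,\gamma_\e\rangle\to0$. The principal symbol of $M_\e$ tends uniformly to
$$
-\big((2Y^2-1)YY'\big)'+(2k+2)(Y')^2+\psi\,Y',
$$
where $\psi$ is smooth and independent of $k$. At the zeros of $Y'$ this equals $-(2Y^2-1)YY''>0$. So it is positive everywhere when $k$ is large, contrary to (\ref{garding}).
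\end{proof}

{\bf Proof of Theorem \ref{plane}}. Propositions \ref{fixed}, \ref{approx} and \ref{null2} give a solution of (\ref{system}) with $\int f_+=\int f_\e$ for every $t$ close enough to $t_\e$. We check that the bodies $K[f_\pm]$ have equal areas.

The function $\sqrt g$ is $C^2$-close to $\tau$, so it is the support function of a smooth strictly convex body $D$ lying inside both of them. The cap areas are constant, so every chord of $K[f_\pm]$ tangent to $D$ is bisected by the point of tangency. Hence, if one end of such a chord lies on both boundaries, so does the other.

The boundaries have a finite non-empty intersection, because $f_+-f_-=2\e\tan\alpha\,Y(\cdot-\alpha)+O(\e^2)$ in $C^1$. Following tangent chords counterclockwise from a common point, we get a closed polygon inscribed in both bodies. Suppose that it has $q$ sides and winds $j$ times around the origin. Each side spans a sector, which is the union of a cap of area $t/2$ and a triangle with a vertex at the origin. The triangles are the same for both bodies. Summing over the sides, we get
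$$
j\,\mathrm{vol}_2(K[f_\pm])=qt/2+\text{the total area of the triangles}.
$$
So the areas are equal, and by Lemma \ref{affine} the bodies are not affinely equivalent.

For each small $\e$, the densities $t/\int(1+f_\e)$ fill an interval, and these intervals approach $\delta(\alpha)$ as $\e\to0$. It remains to note that $\alpha$ can be any rational multiple of $\pi$ in $(0,\frac\pi2)$. \qed

\section{Proof of Theorem 2}

Let $d\ge3$, $G=O(1)\times O(d-1)$, and $r=1$. Let $Y_m$ be the zonal spherical harmonic of degree $m$ with $Y_m(e_1)=1$, and write $Y_m(x)=p_m(\theta)$ for $x_1=\cos\theta$, $\theta\in\R$. Recall that $|p_m|<1$ on $(0,\pi)$ and
\begin{equation}\label{ode}
p_m''+(d-2)\cot\theta\;p_m'+m(m+d-2)\,p_m=0 .
\end{equation}
We apply Darboux's formula \cite[Theorem 8.21.8]{Sz} to the Gegenbauer polynomial and to its derivative. It gives
\begin{equation}\label{size}
c\,m^{2-d}\le p_m^2+m^{-2}(p_m')^2\le C\,m^{2-d},\qquad m\ge1,
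\end{equation}
on compact subsets of $(0,\pi)$.

The operator $I=I_{\Phi_0,1}$ is integration over caps of radius $\alpha$. By the Funk--Hecke formula and (\ref{ode}),
\begin{equation}\label{mult}
IY_m=a_mY_m,\qquad a_m=-|{\mathbb S}^{d-2}|\,\frac{\sin^{d-2}\alpha\;p_m'(\alpha)}{m(m+d-2)},\qquad m\ge1 .
\end{equation}
Let $\mathcal M$ be the set of even $m\ge0$ with $p_m'(\alpha)=0$.

\begin{lemma}\label{angles}
For a dense set of $\alpha\in(0,\frac\pi2)$, there is $n\in\mathcal M$, $n\ge4$, such that
\begin{enumerate}
\item[(a)] $p_n'$ does not vanish identically on any set $\theta+2\alpha\Z$;
\item[(b)] only finitely many pairs of distinct elements of $\mathcal M$ are at distance at most $2n$;
\item[(c)] $\tau^dc_0\,|p_m(\alpha)|>|a_{m+n}|$ for all $m\in\mathcal M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\ge2$ be even, and put $\bar m=m+\frac{d-2}2$. By (\ref{ode}), the function $y=(\sin\theta)^{(d-2)/2}p_m'$ satisfies
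$$
y''+(\bar m^2-q)y=0,\qquad q=\frac{d(d-2)}{4\sin^2\theta},\qquad y(\tfrac\pi2)=0 .
$$
Write $y=\rho\sin\varphi_m$ and $y'=\bar m\rho\cos\varphi_m$, with $\rho\ne0$ and $\varphi_m(\frac\pi2)=0$. Then $\varphi_m'=\bar m-q(1-\cos2\varphi_m)/(2\bar m)$. Integrating the oscillating term by parts, we get
\begin{equation}\label{phase}
\varphi_m(\theta)=\bar m\Big(\theta-\frac\pi2\Big)+\frac{d(d-2)}{8\bar m}\cot\theta+O(m^{-2})
\end{equation}
on compact subsets of $(0,\pi)$. There, $p_m'(\theta)=0$ iff $\varphi_m(\theta)\in\pi\Z$.

Take any non-degenerate compact interval $J\subset(0,\frac\pi2)$ containing no rational multiple of $\pi$ with denominator at most $100$. By (\ref{phase}), $p_n'$ has a zero $\alpha\in J$ for every large even $n$. We check (a)--(c) for this $\alpha$.

Modulo $2\pi$, every set $\theta+2\alpha\Z$ contains three points $\theta_0-s,\theta_0,\theta_0+s$ of $[\frac\pi8,\frac{3\pi}8]$ with $s\ge\frac\pi{16}$. By (\ref{phase}) and the strict convexity of $\cot$, the second difference of $\varphi_n$ at these points lies between $c/n$ and $C/n$. For large $n$ it is not in $\pi\Z$. This proves (a).

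If (b) fails, there is $j>0$ such that $m,m+j\in\mathcal M$ for infinitely many $m$. Then (\ref{phase}) gives $j(\alpha-\frac\pi2)\in\pi\Z$, so $\bar m(\alpha-\frac\pi2)$ takes finitely many values modulo $\pi$. The rest of $\varphi_m(\alpha)$ is non-zero for large $m$ and tends to $0$. Hence $\mathcal M$ is finite, a contradiction.

Finally, (\ref{size}) and (\ref{mult}) give $|p_m(\alpha)|\ge c(m+n)^{1-d/2}$ for $m\in\mathcal M$, and $|a_{m+n}|\le C(m+n)^{-d/2}$. The constants depend only on $J$ and $d$, so (c) holds for large $n$.
\end{proof}

Fix such $\alpha$ and $n$. Put $Y=Y_n$, $f_\e=\e Y$, $t_\e=t_0=V(0,\tau^d)$, and define $g_\e$ from $V(f_\e,g_\e)\equiv t_0$. Different-iating in $\e$ at $0$, we get $c_0\dot g=IY=0$. Thus
\begin{equation}\label{flat}
g_\e=\tau^d+O(\e^2),
\end{equation}
and (\ref{family}) holds with $r=1$. The next two propositions exclude null sequences for this family.

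\begin{proposition}\label{weak}
Every weak limit $\gamma$ of a null sequence is $0$.
\end{proposition}

\begin{proof}
For smooth $w$, the function $B_\e w$ is smooth in $\e$. Hence (\ref{N1}) implies that $\gamma$ is orthogonal to $B_0w$ and to $\partial_\e B_\e w|_{\e=0}$. Put $Sw=\int\chi'(\Phi_0)w\,dx$. Then $SY_m=s_0\,p_m(\alpha)Y_m$ with $s_0>0$. By (\ref{flat}), at $\e=0$ we have
$$
\partial_\e I_{\Phi_\e,1}w=S(Yw),\qquad\partial_\e c_\e=\tau^{-d}SY .
$$
So, by (\ref{Be}), the distribution $\nu=\Lambda^{k+d/2}\gamma$ satisfies
\begin{equation}\label{dual}
\langle\nu,Iw\rangle=0,\qquad\Big\langle\nu,\ S(Yw)-\frac{s_0\,p_n(\alpha)}{\tau^dc_0}\,Y\,Iw\Big\rangle=0
\end{equation}
for all smooth $w$ with mean zero.

Since $\nu$ is $G$-invariant, the first relation shows that $\nu_m=\langle\nu,Y_m\rangle$ vanishes for $m\notin\mathcal M$. Suppose that $\nu\ne0$. By (b), there is $m\in\mathcal M$ with $\nu_m\ne0$ and $\nu_j=0$ for $m<j\le m+2n$.

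Take $w=Y_{m+n}$. Then $Yw$ is a combination of $Y_m,\dots,Y_{m+2n}$. The coefficient of $Y_m$ is non-zero, because $Y_nY_m$ has degree exactly $m+n$ in $x_1$. The second relation in (\ref{dual}) now gives
$$
\tau^dc_0\,p_m(\alpha)=p_n(\alpha)\,a_{m+n},
$$
which contradicts (c).
\end{proof}

\begin{proposition}\label{null3}
If $k$ is large, there are no null sequences.
\end{proposition}

\begin{proof}
We regard symbols of order $0$ as functions on the unit cosphere bundle. Let $A\in\Psi^0$ be self-adjoint with principal symbol $a$. By (\ref{Be}), the principal symbol of $Q_\e(A)$ is
$$
q_\e(a)=\mu_1J_1^{2k}\,(a\circ C^1)-\mu_2J_2^{2k}\,(a\circ C^2).
$$
Here $J_j=|\nabla_u\Phi_\e|/|\nabla_x\Phi_\e|$ is evaluated on the graph $C^j$, and $\mu_j$ is the squared modulus of the principal symbol of $\Lambda^{d/2}c_\e^{-1}I^j_{\Phi_\e,1}$. All of $\mu_j,J_j,C^j$ are smooth in $\e$ and independent of $k$. At $\e=0$ we have $J_j=1$. Also, by rotation invariance and complex conjugation, $\mu_1=\mu_2=\mu$ is then a positive constant.

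Put $b(x,\xi)=\xi\cdot\nabla Y(x)$ for $|\xi|=1$. The gradients of $\Phi_0$ in $x$ and in $u$ have equal lengths, and on $\{\Phi_0=0\}$ this length is $d\tan\alpha$. Let $e$ be the unit tangent vector at $x$ pointing to $u$, which is the direction of $\nabla_x\Phi_0$. Since $\Phi_\e=\Phi_0+\e Y(x)+O(\e^2)$, we have
$$
J_j=1-\e\,\frac{\cot\alpha}d\,e\cdot\nabla Y(x)+O(\e^2).
$$
At $\e=0$ the unit covector at $x$ is $-e$ on $C^1$ and $e$ on $C^2$. Consequently,
$$
\partial_\e q_\e(b)\big|_{\e=0}=\frac{2k\mu\cot\alpha}d\,y+\psi,\qquad y=b^2\circ\Gamma^\alpha+b^2\circ\Gamma^{-\alpha},
$$
where $\psi$ is smooth and independent of $k$.

Let $\Sigma$ be the set of unit covectors whose geodesics pass through $\pm e_1$. Along such a geodesic $b=p_n'(\theta)$. By (a) and compactness, there is $j_0$ such that
$$
\bar y=\frac1{j_0}\sum_{j=0}^{j_0-1}y\circ\Gamma^{2j\alpha}>0\qquad\text{on }\Sigma .
$$
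Put
$$
a=\frac{2k\cot\alpha}{d\,j_0}\sum_{0\le i<j<j_0}y\circ\Gamma^{(2i+1)\alpha}.
$$
The sums in $q_0(a)=\mu(a\circ\Gamma^\alpha-a\circ\Gamma^{-\alpha})$ telescope, and we obtain
\begin{equation}\label{positive}
\partial_\e q_\e(b)\big|_{\e=0}+q_0(a)=\frac{2k\mu\cot\alpha}d\,\bar y+\psi .
\end{equation}
Fix $k$ so large that (\ref{positive}) is positive on $\Sigma$.

Let $\Omega_{ij}$ be the infinitesimal rotation in the $(x_i,x_j)$-plane, and put
$$
\Theta=\sum_{2\le i<j\le d}\Omega_{ij}^*\Lambda^{-2}\Omega_{ij}\in\Psi^0 .
$$
This operator annihilates $G$-invariant functions. Its principal symbol is non-negative and vanishes exactly on $\Sigma$. Choose self-adjoint $A_a,A_b\in\Psi^0$ with principal symbols $a,b$, and let
$$
M_\e=\frac{Q_\e(A_b)-Q_{-\e}(A_b)}{2\e}+Q_\e(A_a)+C_1\Theta .
$$
This family is bounded in $\Psi^0$ by Lemma \ref{stable}. If $C_1$ is large, then by (\ref{positive}) its principal symbols have a common positive lower bound for small $\e$. For a null sequence, (\ref{N2}) gives $\langle M_\e\gamma_\e,\gamma_\e\rangle\to0$. In view of Proposition \ref{weak}, this contradicts (\ref{garding}).
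\end{proof}

Proposition \ref{fixed} now gives a solution of (\ref{system}) for every small $\e>0$ and every $t$ with $|t-t_0|\le\e^3$. It satisfies $\int f_\pm=0$ and $f_\pm=\pm\e Y+O(\e^{3/2})$ in $C^l$. The bodies $K[f_\pm]$ are origin-symmetric bodies of revolution of class $C^l_+$. They have equal volumes and the same cutting function. Since $\max(-Y)<1=\max Y$, they are not affinely equivalent, by Lemma \ref{affine}.

The densities obtained in this way fill a neighborhood of $\delta(\alpha)$. By Lemma \ref{angles}, the admissible numbers $\delta(\alpha)$ are dense in $(0,\frac12)$. Theorem \ref{space} is proved. \qed

\end{document}
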